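# The sharp operator-valued Koosis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Volberg proved that for every weight $w\in L^1(\mathbb T;\mathbf S_p)$, $p<\infty$, there is a non-trivial weight $v$ such that the weighted Hardy projections are bounded from $L^2(w)$ to $L^2(v)$. We replace their hypothesis by weak integrability of $w$, and we determine exactly how non-degenerate $v$ can be made. One can always make $\int\Psi(v^{-1})$ a bounded operator if and only if $\int^\infty \Psi(x)^{1/2}x^{-3/2}\,dx<\infty$. For unbounded $\Psi$, weak integrability of $w$ is also necessary. The estimates hold in the operator order, with constants independent of the dimension. In contrast with the scalar theory, the theorem is false for the Riesz transforms on $\mathbb T^d$, $d\ge2$.

## 1. Introduction

### 1.1. Notation

Let $K$ be a separable complex Hilbert space with norm $|\cdot|$. Integrals over tori are taken with respect to normalised Lebesgue measure. A *weight* is a weakly measurable function whose values are bounded non-negative operators on $K$. A weight $v$ is *bounded* if $v\le CI$ a.e.

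Integrals of non-negative operator functions, possibly with unbounded values, are understood as quadratic forms. Such a function $w$ is *weakly integrable* if $\int w\le CI$, that is,
$$\int\langle w\chi,\chi\rangle\le C|\chi|^2\qquad(\chi\in K).$$

Put $\|f\|_w^2=\int\langle wf,f\rangle$, and let $L^2(w)$ be the associated Hilbert space, obtained by taking a quotient and completing. Let $\mathcal D_w$ be the set of bounded measurable functions that vanish outside $\{\|w\|\le n\}$ for some $n$. It is dense in $L^2(w)$.

For a bounded Fourier multiplier $T$, let $N(T;w,v)\in[0,\infty]$ be the best constant in
$$\|T(wf)\|_v\le N(T;w,v)\,\|f\|_w,\qquad f\in\mathcal D_w .$$
Let $P_+$ be the projection onto non-negative frequencies on $\mathbb T$, and let $P_-=I-P_+$. When $N(P_\pm;w,v)<\infty$, we write $P_\pm^{(w)}:L^2(w)\to L^2(v)$ for the extension of $f\mapsto P_\pm(wf)$.

### 1.2. Previous results

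**Scalar weights.** Koosis [K] proved that for $w\in L^1$ there is a weight $v$ with $\log v\in L^1$ and $N(P_+;w,v)<\infty$. Carleson and Jones [CJ] and Rubio de Francia [R] treated general singular integrals. Rubio de Francia's factorisation method gives $v^{-s}\in L^1$ for any prescribed $0<s<1$; see [GR, Chapter VI].

**Operator weights.** Pushnitski and Volberg [PV1, Theorem 1.1] assume that $\int\|w\|_{\mathbf S_p}=1$ for some $p<\infty$. They construct a non-trivial weight $w_1$ with $\int w_1\le I$, and contractions $X,Y_\pm:L^2(w)\to L^2(w_1)$, such that
$$P_\pm^{(w)}=\pm\tfrac i2(X-Y_\pm).\tag{1}$$
They also show that the Cauchy integrals defining $P_\pm^{(w)}f$ have limits a.e. for rational $f$. Their weight satisfies $\operatorname{rank}w_1=\operatorname{rank}w$; in particular it vanishes wherever $w$ does.

The scalar theory already gives a second weight whenever $\|w\|\in L^1$, because $|wf|^2\le\|w\|\langle wf,f\rangle$. The real operator problem is therefore to obtain estimates that depend only on $\int w$ and are uniform over all directions in $K$.

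**Clark theory.** The normalised Cauchy transform is a contraction into $H^2$. See [S, Chapter III] for scalar measures and [JM] for operator measures. Liaw and Treil [LT1, LT2] obtain two-weight estimates for matrix measures from finite rank perturbations.

This contraction is Lemma 2 below, and it already supplies a second weight for every weakly integrable $w$. In the scalar case that weight is $v=|1+w+i\tilde w|^{-2}$. For this weight, $v^{-1/2}$ is integrable only when $w\in L\log L$.

### 1.3. New results

**Theorem A.** *Let $w$ be a weakly integrable weight on $\mathbb T$, and put $M=\int w$. There is a measurable family $A(\xi)$ of non-negative self-adjoint operators, possibly unbounded, such that*
$$\int \mathbf 1_{(\lambda,\infty)}(A)\le \frac{4M}{\lambda}\qquad(\lambda>0),\tag{2}$$
*and such that for every non-increasing $\psi:[0,\infty)\to[0,\infty)$,*
$$N\big(P_+;w,\psi(A)\big)^2\le\int_0^\infty\psi(\lambda)\,d\lambda.\tag{3}$$

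The family is explicit: $A$ is the boundary value, in the strong resolvent sense, of $(FF^*)^{1/2}$, where $F$ is the Herglotz transform of $w$. For $w=I$ we have $A=I$, and (3) is an equality for $\psi=\mathbf 1_{[0,1]}$.

Call $\Psi:[0,\infty)\to[0,\infty)$ a *gauge* if it is continuous, non-decreasing, zero near $0$, and not identically zero. Put
$$J(\Psi)=\int_0^\infty\frac{\sqrt{\Psi(x)}}{x^{3/2}}\,dx .$$

**Theorem B (main theorem).** *Let $\Psi$ be a gauge.*

*(i) If $J(\Psi)<\infty$, then for every weakly integrable weight $w$ there is a bounded weight $v$, injective a.e., such that*
$$N(P_+;w,v)\le1\qquad\text{and}\qquad \int\Psi(v^{-1})\le 4J(\Psi)^2\int w .$$

*(ii) If $J(\Psi)=\infty$, there is a scalar weight $w\in L^1$ such that $\int\Psi(1/v)=\infty$ for every $v$ with $N(P_+;w,v)<\infty$.*

For $\Psi=\log^+$ we have $J=\sqrt{2\pi}$, and the proof gives
$$v\le I,\qquad \int\log v^{-1}\le8\pi\int w.$$
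A gauge equal to $x/(\log x)^b$ for large $x$ satisfies $J<\infty$ exactly when $b>2$. To my knowledge, the criterion $J(\Psi)<\infty$ is new even for scalar weights.

The next statement shows that the hypothesis is optimal, and it recovers every assertion of [PV1, Theorem 1.1]. For weakly integrable $w$, a function $f$ with $\|f\|_w<\infty$, and $0<r\ne1$, define the weak integral
$$C_rf(\xi)=\int\frac{w(\eta)f(\eta)}{1-r\xi\bar\eta}\,d\eta .$$

**Corollary C.** *(i) For an arbitrary weight $w$ on $\mathbb T$, the following are equivalent.*

- *(a) $w$ is weakly integrable.*
- *(b) $N(P_+;w,v)<\infty$ for some a.e. injective weight $v\le I$ with $\log v^{-1}$ weakly integrable.*
- *(c) $N(P_+;w,v)<\infty$ for some weight $v$ with $\int v\ge cI$, $c>0$.*

*(ii) Let $w$ be weakly integrable, and let $v$ be a bounded weight with $N(P_+;w,v)\le1$. Then $N(P_-;w,v)\le2$ and $\|C_rf\|_v\le2\|f\|_w$. Moreover,*
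$$\pm C_rf\to P_\pm^{(w)}f\quad\text{in }L^2(v)\qquad(r\to1\mp0).$$
*If $wf\in L^1(\mathbb T;K)$, which is automatic when $\|w\|\in L^1$, these limits also exist a.e. in the norm of $K$. Finally, let $w_1=\varepsilon v$, where $0<\varepsilon\le1/4$ is so small that $w_1\le I$. Then (1) holds with contractions $X,Y_\pm$.*

Example 4 shows that, for general weakly integrable $w$, "injective" cannot be improved to "boundedly invertible", and pointwise limits in $K$ need not exist.

The scalar Koosis theorem holds for all Calderón–Zygmund operators. The operator theorem does not.

**Theorem D.** *Let $T$ be a Riesz transform on $\mathbb T^d$, $d\ge2$. There is a weight $w$ on $\mathbb T^d$, with finite rank values and $\int w\le I$, such that every bounded weight $v$ with $N(T;w,v)<\infty$ satisfies*
$$\inf_{|\chi|=1}\int\langle v\chi,\chi\rangle=0 .$$
*Consequently, if $v$ is any a.e. injective weight with $N(T;w,v)<\infty$, then $\Psi(v^{-1})$ is not weakly integrable for any unbounded gauge $\Psi$.*

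### 1.4. A testing lemma

Both negative results use the following fact.

**Lemma 1.** *Suppose $N(T;w,v)<\infty$. Let $g$ be a bounded measurable $K$-valued function and $\sigma\ge0$ an integrable scalar function. Assume that $|\langle g,\chi\rangle|^2\le\sigma\langle w\chi,\chi\rangle$ pointwise for all $\chi\in K$. Then*
$$\|Tg\|_v^2\le N(T;w,v)^2\int\sigma .$$

*Proof.* At each point, $g=w^{1/2}h$ for some vector $h$ with $|h|^2\le\sigma$. Put
$$f_n=\mathbf 1_{\{\|w\|\le n\}}(w+1/n)^{-1}g\in\mathcal D_w.$$
By the spectral theorem, $\langle wf_n,f_n\rangle\le\sigma$, $|wf_n|\le|g|$, and $wf_n\to g$ pointwise. Hence $T(wf_n)\to Tg$ in $L^2$, and a.e. along a subsequence. Fatou's lemma finishes the proof. ∎

## 2. Proof of Theorem A

For $|z|<1$ and $\lambda>0$ put
$$F(z)=\int\frac{\xi+z}{\xi-z}\,w(\xi)\,d\xi,\qquad G_\lambda(z)=(\lambda+F(z))^{-1}.$$
The function $F$ is analytic, its values are bounded operators, $\operatorname{Re}F\ge0$, and $F(0)=M$. Thus $G_\lambda$ is analytic and $\|G_\lambda\|\le1/\lambda$.

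We use the operator Fatou theorem [NF, §V.2]: a bounded analytic operator function on the disc, and also its adjoint, have strong radial limits a.e.

### 2.1. The normalised Cauchy transform

The following lemma is known (see §1.2). We include the standard reproducing kernel proof.

**Lemma 2.** *For $f\in\mathcal D_w$ and $\lambda>0$,*
$$4\lambda\int|G_\lambda P_+(wf)|^2\le\|f\|_w^2.$$

*Proof.* Write $G=G_\lambda$, $b=G(F-\lambda)$ and $k_z(\xi)=(1-\bar z\xi)^{-1}$. Direct computation gives
$$\int\overline{k_z}\,k_{z'}\,w=\frac{F(z)+F(z')^*}{2(1-z\overline{z'})},$$
$$I-b(z)b(z')^*=2\lambda\,G(z)\big(F(z)+F(z')^*\big)G(z')^* .$$
For a finite sum $u=\sum_j k_{z_j}\chi_j$, put $u'=\sum_j k_{z_j}G(z_j)^*\chi_j$. The two identities give
$$4\lambda\|u'\|_w^2=\|u\|_2^2-\Big\|\sum_j k_{z_j}b(z_j)^*\chi_j\Big\|_2^2\le\|u\|_2^2 .$$
The function $h=GP_+(wf)$ belongs to $H^2(K)$, and
$$\langle h,u\rangle_{H^2}=\sum_j\langle h(z_j),\chi_j\rangle=\langle f,u'\rangle_{L^2(w)}.$$
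Hence $|\langle h,u\rangle_{H^2}|\le(4\lambda)^{-1/2}\|f\|_w\|u\|_2$. Such sums $u$ are dense in $H^2(K)$. ∎

### 2.2. Construction of $A$ and proof of (2)

The function $F$ need not have boundary values, so we work with $R(z)=(I+F(z)F(z)^*)^{-1}$. Since $G_1F=I-G_1$,
$$R=G_1^*\big[G_1G_1^*+(I-G_1)(I-G_1)^*\big]^{-1}G_1 .$$
The operator in brackets is uniformly bounded and at least $I/2$. It follows that $R$ has a strong radial limit $R(\xi)$ a.e., with $0\le R(\xi)\le I$.

The function $\phi_\lambda(t)=t/(1-t+\lambda^2t)$ is continuous on $[0,1]$. Therefore
$$R_\lambda(z):=\phi_\lambda(R(z))=(\lambda^2+F(z)F(z)^*)^{-1}$$
has the strong radial limit $R_\lambda(\xi)=\phi_\lambda(R(\xi))$.

Inside the disc, $0\le\lambda(F+F^*)\le\lambda^2+FF^*$. Hence
$$\lambda^2+FF^*\le(\lambda+F)(\lambda+F)^*\le2(\lambda^2+FF^*).$$
Invert these inequalities and pass to the boundary. For each $\lambda>0$ we obtain
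$$\tfrac12R_\lambda\le G_\lambda^*G_\lambda\le R_\lambda\quad\text{a.e. on }\mathbb T.\tag{4}$$

The next step adapts the classical Herglotz-function proof of Kolmogorov's inequality, which Randrianantoanina [Ra] used to obtain a trace inequality. Since $G_\lambda\chi\in H^2(K)$, (4) gives
$$\int\langle R_\lambda\chi,\chi\rangle\ge\int|G_\lambda\chi|^2\ge|G_\lambda(0)\chi|^2=\langle(\lambda+M)^{-2}\chi,\chi\rangle .$$
Using $1-(1+t)^{-2}\le2t$ for $t\ge0$, we conclude that
$$\int(I-\lambda^2R_\lambda)\le 2M/\lambda.\tag{5}$$

The integrand in (5) dominates the projection onto $\ker R(\xi)$. Letting $\lambda\to\infty$ and using the separability of $K$, we see that $R(\xi)$ is injective a.e. Define
$$A(\xi)=(R(\xi)^{-1}-I)^{1/2}.$$
Bounded Borel functions of $A$ are weakly measurable, and $R_\lambda=(\lambda^2+A^2)^{-1}$ a.e. By the functional calculus,
$$\mathbf 1_{(\lambda,\infty)}(A)\le2(I-\lambda^2R_\lambda).$$
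Together with (5), this proves (2).

### 2.3. Proof of (3)

By the functional calculus and (4),
$$\mathbf 1_{[0,\lambda]}(A)\le2\lambda^2R_\lambda\le4\lambda^2G_\lambda^*G_\lambda.$$
Lemma 2 therefore gives
$$\int\big|\mathbf 1_{[0,\lambda]}(A)P_+(wf)\big|^2\le\lambda\|f\|_w^2,\qquad f\in\mathcal D_w.\tag{6}$$
By monotonicity, (6) also holds for $\lambda=0$.

We may assume $\int_0^\infty\psi<\infty$. Let $\ell(y)$ be the length of the interval $\{\psi>y\}$. Then
$$\psi\le\int_0^{\psi(0)}\mathbf 1_{[0,\ell(y)]}\,dy,\qquad \int_0^{\psi(0)}\ell(y)\,dy=\int_0^\infty\psi .$$
Apply (6) with $\lambda=\ell(y)$ and integrate in $y$. This proves (3). ∎

## 3. Proof of Theorem B

Write $J=J(\Psi)$ and $a=\max\{x:\Psi(x)=0\}>0$. For $0<s<\sup\Psi$ put
$$x(s)=\max\{x:\Psi(x)\le s\},\qquad \tau(s)=(s\,x(s))^{-1/2}.$$
Put $\tau(s)=0$ for $s\ge\sup\Psi$. For $0<s<\sup\Psi$ we have $\Psi(x(s))=s$, and $\Psi(x)>s$ exactly when $x>x(s)$. By Tonelli's theorem,
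$$J=\iint_{0<s<\Psi(x)}\frac{ds\,dx}{2s^{1/2}x^{3/2}}=\int_0^\infty\tau(s)\,ds.\tag{7}$$

**Proof of (i).** The function $\Lambda(x)=J^{-1}\sqrt{x\Psi(x)}$ is a strictly increasing continuous bijection from $[a,\infty)$ onto $[0,\infty)$. Let $\kappa$ be its inverse, and set
$$\psi=1/\kappa,\qquad v=\psi(A).$$
Since $0<\psi\le1/a$, the weight $v$ is injective a.e. and $v\le a^{-1}I$. Moreover,
$$\int_0^\infty\psi=\int_0^{1/a}\Lambda(1/y)\,dy=\int_a^\infty\frac{\Lambda(x)}{x^2}\,dx=1.$$
Thus $N(P_+;w,v)\le1$ by (3).

For $0<s<\sup\Psi$, the inequality $\Psi(\kappa(\lambda))>s$ is equivalent to $\lambda>\Lambda(x(s))=1/(J\tau(s))$. Since $v^{-1}=\kappa(A)$, (2) and (7) give
$$\int\Psi(v^{-1})=\int_0^{\sup\Psi}\Big(\int\mathbf 1_{(1/(J\tau(s)),\,\infty)}(A)\Big)\,ds\le4JM\int_0^\infty\tau(s)\,ds=4J^2M .$$

**Proof of (ii).** Since $J=\infty$, the gauge $\Psi$ is unbounded, and we set $\Psi(1/0)=\infty$. Consider the non-increasing function
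$$h(t)=\inf_{y>0}\big[\Psi(1/y)+y/t^2\big],\qquad t>0.$$
If $t<\tau(s)$, then $h(t)\ge s$. Indeed, either $1/y>x(s)$, and then $\Psi(1/y)>s$; or $y\ge1/x(s)$, and then $y/t^2>s$. Consequently
$$\int_0^1h(t)\,dt\ge\int_0^\infty\min(1,\tau(s))\,ds=\infty.$$
The last equality follows from (7) and the bound $\tau(s)\le(as)^{-1/2}$.

Choose $\delta_n\in(0,1)$ with $\int_{\delta_n}^1h\ge n2^n$. Let $g_n$ be the multiple of the indicator of the arc $\{e^{iu}:-\delta_n<u<0\}$ that has $\int g_n=2^{-n}$. Put
$$w=1+\sum_{n\ge1}g_n\in L^1.$$
We have $\operatorname{Im}(1-e^{iu})^{-1}=\frac12\cot(u/2)$. Hence, for $\delta_n<t<1$,
$$|P_+g_n(e^{it})|\ge2^{-n}\cdot\tfrac12\cot t\ge\frac{2^{-n}}{4t}.$$

Suppose $N=N(P_+;w,v)<\infty$. Lemma 1 with $g=\sigma=g_n$ yields
$$\int_{\delta_n}^1\frac{v(e^{it})}{t^2}\,dt\le32\pi N^2\,2^n .$$
By the definition of $h$,
$$\int_0^1\Psi\big(1/v(e^{it})\big)\,dt\ge(n-32\pi N^2)\,2^n$$
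for every $n$. So the integral is infinite. ∎

## 4. Proof of Corollary C, and an example

**Lemma 3.** *Let $v$ be an a.e. injective weight and $\Psi$ an unbounded gauge. If $\Psi(v^{-1})$ is weakly integrable, then $\int\min(v,1)\ge cI$ for some $c>0$.*

*Proof.* Suppose $\int\Psi(v^{-1})\le CI$ with $C>0$, and choose $x\ge1$ with $\Psi(x)\ge2C$. The projection $\Pi=\mathbf 1_{[0,1/x]}(v)$ satisfies $\int\Pi\le I/2$. Since $\min(v,1)\ge(I-\Pi)/x$, we may take $c=1/(2x)$. ∎

Let $Q_n=\xi^nP_+\xi^{-n}$ be the projection onto frequencies $\ge n$. Multiplication by $\xi$ preserves all the weighted norms, so
$$N(Q_n;w,v)=N(P_+;w,v).\tag{8}$$

**Proof of Corollary C(i).** Theorem B with $\Psi=\log^+$ gives (a)⇒(b), and Lemma 3 gives (b)⇒(c).

Assume (c), and write $N=N(P_+;w,v)$. Put $E_n=\{\|w\|\le n\}$, $M_n=\int_{E_n}w$ and $f=\mathbf 1_{E_n}\chi$. Then $(Q_0-Q_1)(wf)$ is the constant $M_n\chi$. By (8),
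$$c|M_n\chi|^2\le4N^2\langle M_n\chi,\chi\rangle .$$
Hence $\|M_n\|\le4N^2/c$, and monotone convergence gives (a).

**Proof of Corollary C(ii).** Since $v$ is bounded, convergence in $L^2(\mathbb T;K)$ implies convergence in $L^2(v)$. Letting $n\to-\infty$ in (8) gives $N(I;w,v)\le1$. Therefore $N(P_-;w,v)\le2$.

For $f\in\mathcal D_w$, comparison of Fourier coefficients gives
$$C_rf=(1-r)\sum_{n\ge0}r^n(Q_0-Q_{n+1})(wf)\qquad(r<1),$$
$$-C_rf=(1-r^{-1})\sum_{n\ge1}r^{-n}(Q_{-n}-Q_0)(wf)\qquad(r>1).$$
Thus $\|C_rf\|_v\le2\|f\|_w$ on $\mathcal D_w$. For fixed $r$, the Cauchy–Schwarz inequality shows that $C_r$ is bounded from $L^2(w)$ to $L^\infty(\mathbb T;K)$. So the estimate extends to all $f$. For $f\in\mathcal D_w$ we have $\pm C_rf\to P_\pm(wf)$ in $L^2(\mathbb T;K)$. Density and the uniform bound give convergence in $L^2(v)$ for all $f$.

The Cauchy integral of a function in $L^1(\mathbb T;K)$ has radial limits in norm a.e., from both sides of the circle. This is the standard Hilbert space valued form of the classical theorem; it follows from the weak type maximal inequality (cf. [PV2]) and the density of trigonometric polynomials. By Fatou's lemma, these limits agree with the limits in $L^2(v)$. If $\|w\|\in L^1$, then $\int|wf|\le(\int\|w\|)^{1/2}\|f\|_w$, so this applies to every $f$ with $\|f\|_w<\infty$.

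Finally, take $X=-2iP_+^{(w)}$, $Y_+=0$ and $Y_-f=-2iwf$. These operators satisfy (1). They are contractions into $L^2(\varepsilon v)$ when $\varepsilon\le1/4$. ∎

**Example 4.** *There is a weakly integrable weight $w$ with rank one values that has the following two properties.*

- *For some constant function $f$, $\limsup_{r\uparrow1}|C_rf(\xi)|=\infty$ for every $\xi$.*
- *If $N(P_+;w,v)<\infty$, then $v(\xi)$ has no bounded inverse for a.e. $\xi$.*

*Proof.* Identify $\mathbb T$ with $[0,1)$. For $k\ge1$, let $U_k$ be the set where the binary digits in positions $k^2+1,\dots,k^2+k$ vanish. These sets are independent, and $|U_k|=2^{-k}$. For each dyadic arc $\Delta$ of length $2^{-k^2}$ put
$$E_\Delta=(\Delta\cap U_k)\setminus\bigcup_{l>k}U_l .$$
The sets $E_\Delta$, over all $k$ and $\Delta$, are pairwise disjoint, and $|E_\Delta|\ge2^{-k-1}|\Delta|$.

Take orthonormal vectors $e_0$ and $e_\Delta$, and set
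$$u=e_0+\sum_\Delta|E_\Delta|^{-1/2}\mathbf 1_{E_\Delta}e_\Delta,\qquad w=\langle\,\cdot\,,u\rangle u .$$
Then $\int w\le2I$ and $we_0=u$.

Let $r_k=1-2^{-k^2}$, and let $\Delta$ be the dyadic arc of length $2^{-k^2}$ containing $\xi$. For $\eta\in\Delta$ we have $\operatorname{Re}(1-r_k\xi\bar\eta)^{-1}\ge c/|\Delta|$, with an absolute constant $c>0$. The $e_\Delta$-coordinate therefore gives
$$|C_{r_k}e_0(\xi)|^2\ge c^2\frac{|E_\Delta|}{|\Delta|^2}\ge c^2\,2^{k^2-k-1}.$$
This tends to infinity uniformly in $\xi$, which proves the first property.

If the second property failed, then $N(P_+;w,\delta\mathbf 1_EI)\le1$ for some $\delta>0$ and some set $E$ of positive measure. Corollary C(ii) would bound $\int_E|C_{r_k}e_0|^2$ uniformly in $k$, a contradiction. ∎

## 5. Proof of Theorem D

We prove the theorem for every bounded multiplier $T$ on $\mathbb T^d$ whose symbol $\mu$ has the following property. There are sequences $a_j,b_j\to\infty$ in $\mathbb Z^d$ and unimodular constants $c_\pm$ such that
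$$\mu(k+la_j)\to c_{\operatorname{sgn}l},\qquad \mu(k+lb_j)\to0\qquad(k\in\mathbb Z^d,\ l\in\mathbb Z\setminus\{0\}).\tag{9}$$
For the Riesz transform, $\mu(k)=-ik_1/|k|$, take $a_j=(j,0,\dots,0)$ and $b_j=(0,j,0,\dots,0)$. Condition (9) also holds for some Mikhlin multipliers on the circle itself, such as $\mu(k)=\sin\log\log(3+|k|)$.

We build the example for a martingale model and then transfer it to $\mathbb T^d$.

### 5.1. Transference

This step uses Bourgain's method [B]; see also [GMS].

Let $\Omega=\mathbb T^D$, with Haar probability measure $\mathbb P$ and expectation $\mathbb E$. Assign to each coordinate a type, $a$ or $b$. Define a multiplier $T_0$ on $\Omega$ by the following symbol $\mu_0$. Put $\mu_0(0)=\mu(0)$. If $l_s$ is the last non-zero entry of $l\in\mathbb Z^D$, put
$$\mu_0(l)=\begin{cases}c_{\operatorname{sgn}l_s}&\text{if $s$ has type }a,\\ 0&\text{if $s$ has type }b.\end{cases}$$

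Let $S$ be the multiplier on $\mathbb T$ with symbol $c_{\operatorname{sgn}l}$ for $l\ne0$, and $S1=0$. Let $\varphi=\prod_s\varphi_s(\omega_s)$ be a product function of mean zero. Grouping its frequencies by their last non-zero entry gives
$$T_0\varphi=\sum_{s\text{ of type }a}\varphi_1\cdots\varphi_{s-1}\,(S\varphi_s)\prod_{t>s}\mathbb E\varphi_t.\tag{10}$$

**Lemma 5.** *There are continuous maps $\pi_\nu:\mathbb T^d\to\Omega$ such that, as $\nu\to\infty$:*

*(i) $\int\varphi\circ\pi_\nu\to\mathbb E\varphi$ for every Riemann integrable $\varphi$;*

*(ii) $\|T(\varphi\circ\pi_\nu)-(T_0\varphi)\circ\pi_\nu\|_2\to0$ whenever $\varphi$ and $T_0\varphi$ are given by Riemann integrable functions.*

*Proof.* Put $\pi_\nu(x)=(x^{n_1},\dots,x^{n_D})$, in multi-index notation. Choose $n_1,\dots,n_D\in\mathbb Z^d$ successively, taking $n_s$ from $(a_j)$ or $(b_j)$ according to the type of $s$. By (9), we can take each $n_s$ so far out that
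$$\sum_tl_tn_t\ne0,\qquad\Big|\mu\Big(\sum_tl_tn_t\Big)-\mu_0(l)\Big|\le\frac1\nu$$
for the finitely many $l$ with $\max_t|l_t|\le\nu$ whose last non-zero entry is $l_s$.

Then (i) and (ii) hold for trigonometric polynomials. As in Weyl's equidistribution theorem, (i) extends to continuous functions and then to Riemann integrable ones.

For (ii), let $p$ be a trigonometric polynomial. Apply (i) to $|\varphi-p|^2$ and to $|T_0\varphi-T_0p|^2$. This bounds the upper limit in (ii) by $2\|\mu\|_\infty\|\varphi-p\|_2$, which can be made arbitrarily small. ∎

### 5.2. The finite-dimensional construction

**Proposition 6.** *Let $L\ge1$ and $q\ge2$ be integers. There are a finite-dimensional space $K$ and a bounded weight $w$ on $\mathbb T^d$ with*
$$\int w\le3L\,I,\qquad|\{w\ne0\}|\le2L/q,$$
*which has the following property. If $v$ is a weight with $v\le I$, $\int v\ge cI$ and $N(T;w,v)^2\le C$, then*
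$$c\le2e^{-L/4}+\frac{4CL+2}{q}.$$

*Proof.* **Step 1: building blocks.** Fix an arc $\Gamma\subset\mathbb T$ of measure $1/q$. On $\mathbb T$ define $\theta(\omega)=\omega$ and $\gamma=q\mathbf 1_\Gamma$. Choose a smooth function $\phi$ supported in $\Gamma$, with $0\le\phi\le2q$ and $\int\phi=1$, and put $\beta=\phi-1$. Then $\beta$ has mean zero, $\beta=-1$ off $\Gamma$, and $\|\beta\|_2^2\le2q$. Let $\tilde\beta$ be the smooth mean zero function with $S\tilde\beta=\beta$. It has the same $L^2$ norm as $\beta$.

Put $n=Lq^{q-1}$. For each level $k=1,\dots,q$, partition $\{1,\dots,n\}$ into blocks of size $Lq^{k-1}$. Let $B(i,k)$ be the block of level $k$ containing $i$. Let $K$ have an orthonormal basis $(e_B)$ indexed by the blocks of all levels. For a block $B$ of level $k$ put $\rho_B=q^{k-1}$. There are $q^{q-k}$ blocks of level $k$, so
$$\sum_B\rho_B=q^q.\tag{11}$$

Let $\Omega=\mathbb T^{3qn}$. Group the coordinates into consecutive triples, indexed by the pairs $(i,k)$ in lexicographic order. The coordinates in each triple have types $a,b,a$. Let $\theta_{ik}$ and $\gamma_{ik}$ denote $\theta$ and $\gamma$ evaluated at the first and second coordinate, respectively, of the triple $(i,k)$. Let $\beta_{ik}$ and $\tilde\beta_{ik}$ denote $\beta$ and $\tilde\beta$ evaluated at its third coordinate.

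**Step 2: the model weight.** Define
$$\zeta_i=\prod_{k=1}^q\gamma_{ik},\qquad \eta_i=\sum_{k=1}^qq^{-(k-1)/2}\,\theta_{ik}\Big(\overline{c_+}+\frac{\tilde\beta_{ik}}q\Big)e_{B(i,k)},$$
$$W=\sum_{i=1}^n\zeta_i\,\langle\,\cdot\,,\eta_i\rangle\eta_i,\qquad X_i=\zeta_i\eta_i .$$
Then $\mathbb E\zeta_i=1$, and
$$|\langle X_i,\chi\rangle|^2\le\zeta_i\langle W\chi,\chi\rangle.\tag{12}$$
The independent factors $\theta_{ik}$ make $\mathbb EW$ diagonal. Each diagonal entry equals $L(1+\|\beta\|_2^2/q^2)\le2L$. Also, $W$ vanishes outside $\bigcup_i\{\zeta_i\ne0\}$. This set is a finite union of boxes, and its probability is at most $nq^{-q}=L/q$.

**Step 3: the transforms of the test functions.** By (10),
$$Y_i:=T_0X_i=\sum_{k=1}^qq^{-(k-1)/2}\,\gamma_{i1}\cdots\gamma_{i,k-1}\,\theta_{ik}\Big(1+\frac{\gamma_{ik}\beta_{ik}}q\Big)e_{B(i,k)}.\tag{13}$$

Let $E_{ik}$ be the event that $\gamma_{ik}=0$ and that, for every $j<k$, we have $\gamma_{ij}=q$ and the third coordinate of the triple $(i,j)$ lies off $\Gamma$. Then
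$$\mathbb P(E_{ik})=q^{1-k}(1-1/q)^k\ge q^{1-k}/4.$$
On $E_{ik}$, the terms of (13) with index $j<k$ vanish, because $1+\gamma_{ij}\beta_{ij}/q=0$. The terms with index $j>k$ vanish because $\gamma_{ik}=0$. Hence
$$Y_i=q^{(k-1)/2}\,\theta_{ik}\,e_{B(i,k)}\quad\text{on }E_{ik}.$$

For a block $B$ of level $k$, put $H_B=\bigcup_{i\in B}E_{ik}$. The $Lq^{k-1}$ events in this union are independent, so $\mathbb P(H_B^c)\le e^{-L/4}$. For fixed $i$, the events $E_{i1},\dots,E_{iq}$ are disjoint. Therefore, at every point of $\Omega$ and for every operator $V\ge0$,
$$\sum_i\langle VY_i,Y_i\rangle\ge\sum_B\rho_B\,\mathbf 1_{H_B}\langle Ve_B,e_B\rangle.\tag{14}$$

**Step 4: transfer to $\mathbb T^d$.** All the functions and indicators above are Riemann integrable. By Lemma 5 we can choose $\pi=\pi_\nu$ so that $w=W\circ\pi$ satisfies $\int w\le3LI$ and $|\{w\ne0\}|\le2L/q$, and so that
$$|\pi^{-1}(H_B^c)|\le2e^{-L/4}\ \text{ for all }B,\qquad\sum_i\int\zeta_i\circ\pi\le2n,$$
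$$\sum_i\|T(X_i\circ\pi)-Y_i\circ\pi\|_2^2\le1 .$$

Let $v$ be as in the statement. Since $v\le I$ and $\int v\ge cI$,
$$\int_{\pi^{-1}(H_B)}\langle ve_B,e_B\rangle\ge c-2e^{-L/4}.$$
Now use (11) and (14), then $v\le I$, and finally Lemma 1 with (12):
$$(c-2e^{-L/4})\,q^q\le\sum_i\|Y_i\circ\pi\|_v^2\le2\sum_i\|T(X_i\circ\pi)\|_v^2+2\le4Cn+2 .$$
Since $n/q^q=L/q$, the proposition follows. ∎

### 5.3. Conclusion

For each $L\ge2$, let $K_L$ and $w_L$ be given by Proposition 6 with $q=L^3$. Put
$$K=\bigoplus_{L\ge2}K_L,\qquad w=\bigoplus_{L\ge2}\frac{w_L}{3L}.$$
Then $\int w\le I$. Since $\sum_L|\{w_L\ne0\}|<\infty$, the Borel–Cantelli lemma shows that $w$ has finite rank a.e. Set $w=0$ on the exceptional null set.

Let $v$ be a bounded weight with $N(T;w,v)<\infty$. After scaling, we may assume $v\le I$. Write $N=N(T;w,v)$, and suppose $\int v\ge cI$. The compression $v_L$ of $v$ to $K_L$ satisfies
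$$v_L\le I,\qquad\int v_L\ge cI,\qquad N(T;w_L,v_L)^2\le3LN^2 .$$
Proposition 6 gives
$$c\le2e^{-L/4}+\frac{12N^2L^2+2}{L^3}$$
for every $L\ge2$. Hence $c\le0$, which is the first assertion of Theorem D. The second follows by applying the first to $\min(v,1)$ and using Lemma 3. ∎

## References

[B] J. Bourgain, *Some remarks on Banach spaces in which martingale difference sequences are unconditional*, Ark. Mat. 21 (1983).

[CJ] L. Carleson and P. W. Jones, *Weighted norm inequalities and a theorem of Koosis*, Institut Mittag-Leffler report, 1981.

[GMS] S. Geiss, S. Montgomery-Smith and E. Saksman, *On singular integral and martingale transforms*, Trans. Amer. Math. Soc. 362 (2010).

[GR] J. García-Cuerva and J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[JM] M. T. Jury and R. T. W. Martin, *Aleksandrov–Clark theory for Drury–Arveson space*, arXiv:1608.04325.

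[K] P. Koosis, *Moyennes quadratiques pondérées de fonctions périodiques et de leurs conjuguées harmoniques*, C. R. Acad. Sci. Paris 291 (1980).

[LT1] C. Liaw and S. Treil, *General Clark model for finite rank perturbations*, arXiv:1706.01993.

[LT2] C. Liaw and S. Treil, *Matrix measures and finite rank perturbations of self-adjoint operators*, arXiv:1806.08856.

[NF] B. Sz.-Nagy and C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

[PV1] A. Pushnitski and A. Volberg, *Spectral perturbation theory and the two weights problem*, arXiv, June 2013; Indiana Univ. Math. J. 63 (2014).

[PV2] A. Pushnitski and A. Volberg, *Scattering theory and Banach space valued singular integrals*, arXiv:1211.6694.

[R] J. L. Rubio de Francia, *Boundedness of maximal functions and singular integrals in weighted $L^p$ spaces*, Proc. Amer. Math. Soc. 83 (1981), 673–679.

[Ra] N. Randrianantoanina, *Hilbert transform associated with finite maximal subdiagonal algebras*, J. Austral. Math. Soc. Ser. A 65 (1998).

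[S] D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk*, Wiley, 1994.
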